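\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\id}{Id}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Swapped summands and Wasserstein rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Fathi's theorem that the normalized sum of $n$ independent copies of an isotropic log-concave vector in $\R^d$ lies within $C(p)d/\sqrt n$ of the Gaussian law in the Wasserstein distance of order $p\geq2$. The proof rests on an exact formula for the score of the smoothed sum, obtained by swapping one summand with an independent copy. It uses no moment map, Stein kernel, truncation or Hermite expansion. Log-concavity serves only to bound one moment of the norm, and the constant $C(p)$ improves from $O(p^4)$ to $O(p^3)$.
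\end{abstract}

\section{Introduction}

Wasserstein distances measure the error in the central limit theorem by the cost of coupling a sum with a Gaussian vector. Write $|\cdot|$ for the Euclidean norm and $\|U\|_p=(\E|U|^p)^{1/p}$. The distance $W_p(\nu,\nu')$ is the infimum of $\|U-U'\|_p$ over all couplings of $U\sim\nu$ and $U'\sim\nu'$. Throughout, $X_1,\dots,X_n$ are independent with a common law $\mu$ on $\R^d$ that is isotropic, meaning centered with covariance $\id$. We denote by $\mu_n$ the law of
$$S=\frac{X_1+\dots+X_n}{\sqrt n},$$
and by $\gamma$ the standard Gaussian measure.

The main quantitative result of Fathi's paper \cite[Theorem 3.3]{Fat19} states that if $\mu$ is log-concave, with a density that is continuous and positive on its support, then
\begin{equation}\label{eq_target}
W_p(\mu_n,\gamma)\leq C(p)\frac{d}{\sqrt n}\qquad\text{for all }p\geq2,
\end{equation}
where $C(p)=O(p^4)$ depends on $p$ alone. His proof builds a Stein kernel from the solution of a Monge-Amp\`ere equation. It needs the existence \cite{CK15} and regularity \cite{BB13} of that solution, Klartag's estimate on its Hessian \cite{Kla14}, and an approximation by compactly supported measures. A second route to this rate, due to Bonis \cite{Bon20}, uses only moments. It truncates the summands at a time-dependent level, expands in Hermite polynomials, and controls the resulting series of tensors by hypercontractivity.

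The purpose of this note is to prove \eqref{eq_target} by a direct computation. We keep the Gaussian interpolation common to both proofs, and the exchangeable pair of the second. The new step is to weight the pair by a bounded function, a hyperbolic tangent. The quantity to be estimated then becomes a conditional expectation of a sum of conditionally independent vectors, and it is enough to bound the mean and the fluctuation of that sum.

We quote three classical results, each stated where it is used: the bound on $W_p$ along a solution of the continuity equation, Khintchine's inequality, and Borell's comparison of moments. Section \ref{sect_swap} establishes the formula. Section \ref{sect_clt} deduces \eqref{eq_target} and compares the argument with earlier ones. Section \ref{sect_scope} discusses two other statements of \cite{Fat19}, for which we claim no simplification.

\section{Scores and swaps}\label{sect_swap}

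\subsection{Gaussian interpolation}

Let $Z\sim\gamma$ be independent of the $X_i$, and for $s>0$ set
$$R(s)=\E[\,S-sZ\mid sS+Z\,].$$
Up to scaling, this is the score of the smoothed sum relative to the Gaussian measure. It vanishes when $S$ is Gaussian, because $S-sZ$ and $sS+Z$ are then independent. The following bound goes back to Otto and Villani \cite{OV00}, and is also the starting point of \cite{LNP15,Bon20}.

\begin{proposition}\label{prop_path}
If $p\geq2$ and $\|X_1\|_p<\infty$, then
$$W_p(\mu_n,\gamma)\leq\int_0^{\pi/2}\|R(\cot\theta)\|_p\,\sin\theta\,d\theta.$$
\end{proposition}

\begin{proof}
We use the following general fact \cite[Theorem 8.3.1]{AGS08}. Let $(\nu_\theta)$ be a weakly continuous curve of probability measures with finite $p$-th moments, which solves $\partial_\theta\nu_\theta+\operatorname{div}(b_\theta\nu_\theta)=0$ in the sense of distributions for a Borel vector field $b$. Then $W_p(\nu_\alpha,\nu_\beta)\leq\int_\alpha^\beta\|b_\theta\|_{L^p(\nu_\theta)}d\theta$.

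Take for $\nu_\theta$ the law of $Y_\theta=S\cos\theta+Z\sin\theta$. It is continuous in $W_p$ on $[0,\pi/2]$ and joins $\mu_n$ to $\gamma$. Differentiating $\E f(Y_\theta)$ for $f\in C_c^\infty$ gives the continuity equation with $b_\theta(y)=\E[\partial_\theta Y_\theta\mid Y_\theta=y]$. For $s=\cot\theta$ we have $Y_\theta=(sS+Z)\sin\theta$ and $\partial_\theta Y_\theta=-(S-sZ)\sin\theta$. Hence $b_\theta(Y_\theta)=-R(s)\sin\theta$.
\end{proof}

\subsection{The connection with exchangeable pairs}

Let $X_1',\dots,X_n'$ have law $\mu$ and be independent of each other and of everything above. Put
$$D_i=\frac{X_i-X_i'}{2\sqrt n}.$$
These vectors are independent and symmetric, with covariance $\id/(2n)$.

\begin{theorem}\label{thm_tanh}
Let $s>0$, $Y=sS+Z$ and $T_i=\tanh\big(sD_i\cdot Z+s^2|D_i|^2\big)$. Then
$$R(s)=\E\Big[\,2\sum_{i=1}^nD_iT_i-sZ\ \Big|\ Y\Big].$$
\end{theorem}

\begin{proof}
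The $X_i'$ are centered and independent of $Y$, so $\E[S\mid Y]=2\sum_i\E[D_i\mid Y]$. It therefore suffices to show that
\begin{equation}\label{eq_swap}
\E\big[D_i(1-T_i)f(Y)\big]=0
\end{equation}
for every $i$ and every bounded measurable $f$.

Let $g$ be the density of $\gamma$. With respect to $\mu^{\otimes2n}\otimes dy$, the vector $(X_1,\dots,X_n,X_1',\dots,X_n',Y)$ has density $g(z)$, where $z=y-sS$. Swapping the coordinates $X_i$ and $X_i'$ preserves this reference measure, changes $D_i$ into $-D_i$, and exchanges $z$ with $z'=z+2sD_i$. Since $g(z)/g(z')=\exp(2sD_i\cdot z+2s^2|D_i|^2)$, we have
$$T_i=\frac{g(z)-g(z')}{g(z)+g(z')},\qquad\text{so}\qquad(1-T_i)\,g(z)=\frac{2g(z)g(z')}{g(z)+g(z')}.$$
The last expression is unchanged by the swap. Thus the integrand in \eqref{eq_swap}, which is integrable because $|T_i|\leq1$, changes sign under the swap, and its integral is zero.
\end{proof}

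\begin{remark}
Resampling one summand is Stein's construction \cite{Ste86}. The identity of Bonis \cite[Section 4.2]{Bon20}, once its Hermite series is summed, is the analogue of \eqref{eq_swap} with the arithmetic mean of $g(z)$ and $g(z')$ in place of their harmonic mean. His weight $1+g(z')/g(z)$ has Gaussian $L^p$ norm exponentially large in $s^2|D_i|^2$, which is why he truncates. Our weight $1-T_i$ lies in $[0,2]$. It is twice the acceptance probability in Barker's Monte Carlo algorithm \cite{Bar65}, and the same hyperbolic tangent is familiar as the conditional mean of a sign observed in Gaussian noise. We do not know of an earlier use of this weight for Wasserstein rates.
\end{remark}

\section{Application to the central limit theorem}\label{sect_clt}

Theorem \ref{thm_tanh} yields the following estimate, whose proof is given in Section \ref{sect_proof_score}.

\begin{proposition}\label{prop_score}
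Let $p\geq2$, assume that $\|X_1\|_{3p}<\infty$, and set $K=3\sqrt{p/n}\,\|X_1\|_{3p}$. For every $s>0$,
$$\|R(s)\|_p\leq\sqrt{2n}\,sK\big(K+\min(1,s^2K^2)\big).$$
\end{proposition}

Integrating it along the interpolation gives the rate.

\begin{theorem}\label{thm_clt}
For every isotropic probability measure $\mu$ on $\R^d$, every $p\geq2$ and every $n\geq1$,
\begin{equation}\label{eq_moment}
W_p(\mu_n,\gamma)\leq\frac{40\,p\,\|X_1\|_{3p}^2}{\sqrt n}.
\end{equation}
If $\mu$ is also log-concave, then, for a universal constant $C$,
\begin{equation}\label{eq_lc}
W_p(\mu_n,\gamma)\leq Cp^3\frac{d}{\sqrt n}.
\end{equation}
\end{theorem}

Inequality \eqref{eq_lc} contains \eqref{eq_target}, with a smaller power of $p$ and no assumption on the regularity of the density. What is new here is the proof, as stronger bounds are known by longer arguments. Bonis \cite{Bon20} needs only $p+2$ moments, Fang and Koike \cite{FK23} track the dependence on $p$ in his method, and Fang, Su, Wang and Wang \cite{FSWW26} sharpen the moment terms. All three use truncation and Hermite series. Our proof shares with them the separation into a mean and a fluctuation, and the splitting of the final integral. The use of isotropy in \eqref{eq_bessel} below is the Bessel inequality step of \cite{FSWW26}.

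For log-concave laws, the dependence on $d$ can be improved by bringing in the Poincar\'e constant. This is done in \cite{CFP19} for $p=2$, and in \cite{FK24} for all $p$ by stochastic localization. Dimension-free bounds on that constant have recently been announced; see \cite{BK26} and the references there. We use no isoperimetric or spectral information.

\begin{proof}[Proof of Theorem \ref{thm_clt}]
We may assume that $\|X_1\|_{3p}<\infty$. Insert Proposition \ref{prop_score} into Proposition \ref{prop_path} and put $r=\sin\theta$. For $s=\cot\theta$ we have $s\sin\theta\,d\theta=dr$ and $s\leq1/r$. Since $\int_0^\infty\min(1,K^2/r^2)\,dr=2K$,
$$W_p(\mu_n,\gamma)\leq\sqrt{2n}\,K\int_0^1\big(K+\min(1,K^2/r^2)\big)\,dr\leq3\sqrt{2n}\,K^2.$$
The right-hand side equals $27\sqrt2\,p\,\|X_1\|_{3p}^2/\sqrt n$, which proves \eqref{eq_moment}.

Borell's lemma \cite{Bor74} (see also \cite[Section 2.4]{BGVV14}) states that a log-concave vector satisfies $\|X\|_q\leq C_0q\|X\|_2$ for all $q\geq2$, with $C_0$ universal. Isotropy gives $\|X_1\|_2=\sqrt d$, so $\|X_1\|_{3p}\leq3C_0p\sqrt d$, and \eqref{eq_lc} follows.
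\end{proof}

\subsection{Proof of Proposition \ref{prop_score}}\label{sect_proof_score}

We first recall that independent, identically distributed vectors $\eta_i$ in $\R^d$ satisfy, for $p\geq2$,
\begin{equation}\label{eq_mz}
\Big\|\sum_{i=1}^n(\eta_i-\E\eta_i)\Big\|_p\leq2\sqrt{pn}\,\|\eta_1\|_p.
\end{equation}
Indeed, by symmetrization the left side is at most $2\|\sum\epsilon_i\eta_i\|_p$, where the $\epsilon_i$ are independent signs. Khintchine's inequality states that $\|\sum\epsilon_ia_i\|_p^2\leq p\sum|a_i|^2$ for real numbers $a_i$, and the triangle inequality in $L^{p/2}$ extends it to vectors, coordinate by coordinate. Hence $\|\sum\epsilon_i\eta_i\|_p^2\leq p\,\|\sum|\eta_i|^2\|_{p/2}\leq pn\|\eta_1\|_p^2$.

\begin{proof}[Proof of Proposition \ref{prop_score}]
Write $\xi_i=D_iT_i$. Given $Z$, these vectors are independent and identically distributed. By Theorem \ref{thm_tanh} and Jensen's inequality, $\|R(s)\|_p\leq\|A\|_p+\|B\|_p$, where
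$$A=2\sum_{i=1}^n\big(\xi_i-\E[\xi_i\mid Z]\big),\qquad B=2n\,\E[\xi_1\mid Z]-sZ.$$
Set
$$D=D_1,\qquad u=sD\cdot Z,\qquad v=s^2|D|^2,\qquad w=|D\cdot Z|+|D|,$$
so that $\xi_1=D\tanh(u+v)$. Since $\tanh x\leq\min(1,x)$ for $x\geq0$, and $v\leq\sqrt v$ unless $v>1$,
\begin{equation}\label{eq_point}
\tanh(|u|+v)\leq\min\big(1,|u|+\sqrt v\big)=\min(1,sw).
\end{equation}
Given $D$, the variable $D\cdot Z$ has the law of $|D|G$, where $G$ is a standard real Gaussian variable, and $\|G\|_{3p}\leq\sqrt{3p}$. Therefore
\begin{equation}\label{eq_norms}
\|D\|_{3p}\leq\frac{\|X_1\|_{3p}}{\sqrt n}=\frac{K}{3\sqrt p},\qquad\|w\|_{3p}\leq\big(1+\sqrt{3p}\big)\|D\|_{3p}\leq K.
\end{equation}

\emph{The fluctuation.} By \eqref{eq_point}, $|\xi_1|\leq s|D|w$. Applying \eqref{eq_mz} conditionally on $Z$, then H\"older's inequality and \eqref{eq_norms}, we get
$$\|A\|_p\leq4\sqrt{pn}\,\|\xi_1\|_p\leq4\sqrt{pn}\,s\,\|D\|_{2p}\|w\|_{2p}\leq\tfrac43\sqrt n\,sK^2\leq\sqrt{2n}\,sK^2.$$

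\emph{The mean.} The symmetry of $D$ gives $\E[D\tanh v\mid Z]=0$, and its covariance gives $2n\,\E[Du\mid Z]=sZ$. Thus $B=2n\,\E[Dh\mid Z]$, with
$$h=\tanh(u+v)-\tanh v-u=-\int_v^{v+u}\tanh^2x\,dx.$$
By \eqref{eq_point}, $|h|\leq|u|\tanh^2(|u|+v)\leq\min(sw,s^3w^3)$. So \eqref{eq_norms} yields $\|h\|_p\leq\min(sK,s^3K^3)$. For every unit vector $e$ we have $\E(e\cdot D)^2=1/(2n)$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq_bessel}
|B|=2n\sup_{|e|=1}\E[(e\cdot D)h\mid Z]\leq\sqrt{2n}\;\E[h^2\mid Z]^{1/2}.
\end{equation}
As $p\geq2$, Jensen's inequality now shows that
$$\|B\|_p\leq\sqrt{2n}\,\|h\|_p\leq\sqrt{2n}\,sK\min(1,s^2K^2).$$
Adding the bounds on $A$ and $B$ completes the proof.
\end{proof}

\section{A remark on the scope of the argument}\label{sect_scope}

The order $d/\sqrt n$ is the best that moments of $|X_1|$ can give, by a lattice example of Zhai \cite{Zha18}. If $\mu$ is uniform on the $2d$ points $\pm\sqrt d\,e_j$, then $|X_1|=\sqrt d$ and $\mu_n$ is carried by $\sqrt{d/n}\,\mathbb Z^d$. For $n\geq d$, the distance from $Z$ to this lattice has $L^2$ norm at least $cd/\sqrt n$, with $c>0$ universal. In particular, our argument does not recover the separate bound of order $\sqrt{d/n}$ for uniformly log-concave laws in \cite[Theorem 3.4]{Fat19}.

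The construction of the Stein kernel in \cite[Theorem 2.3]{Fat19} plays no part in our proof. Once a smooth moment map is given, it is a single integration by parts, and we recall Fathi's argument for comparison. Let $\varphi$ be a $C^2$ function on $\R^d$ with $\Hess\varphi>0$, such that $\nabla\varphi$ sends $e^{-\varphi}dx$ to $\mu$. Put $\tau=\Hess\varphi\circ(\nabla\varphi)^{-1}$. Let $f$ be a $C^1$ vector field such that $f$, $x\cdot f$ and $\langle\tau,\nabla f\rangle_{\mathrm{HS}}$ are $\mu$-integrable. Then $F=f(\nabla\varphi)e^{-\varphi}$ and
$$\operatorname{div}F=\big(\langle\Hess\varphi,\nabla f(\nabla\varphi)\rangle_{\mathrm{HS}}-\nabla\varphi\cdot f(\nabla\varphi)\big)e^{-\varphi}$$
are both integrable. Testing against a cutoff $\chi(x/r)$ and letting $r\to\infty$ gives $\int\operatorname{div}F\,dx=0$, which is the Stein identity $\int x\cdot f\,d\mu=\int\langle\tau,\nabla f\rangle_{\mathrm{HS}}\,d\mu$. The same change of variables gives $\int|\tau-\id|_{\mathrm{HS}}^2d\mu=\int|\Hess\varphi-\id|_{\mathrm{HS}}^2e^{-\varphi}dx$, which bounds the squared Stein discrepancy. The difficulty in the original proof of \eqref{eq_target} lies in producing $\varphi$ and estimating its Hessian, and Theorem \ref{thm_tanh} removes the need for both.

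\end{document}
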